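# Swap Errors and Exchange Area in Spin-Based Quantum Computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately two electron spins can be swapped in an unknown field gradient when the only control is a nonnegative, bounded exchange coupling. A square pulse leaves an error of order $x^2$, where $x$ is the ratio of the largest gradient to the largest exchange. We prove that the smallest error attainable with exchange area $(2k+1)\pi$ is $\exp[-\ln^{k+1}(1/x)]$, up to constant factors in the exponent. In particular, area $3\pi$ is necessary and sufficient to cancel the gradient to any prescribed order, and area $5\pi$ suffices for the complete SWAP gate. Since the area sets the sensitivity to charge noise, high-order cancellation need not increase that sensitivity without bound.

## I. Introduction

Spin-based quantum computers use the exchange interaction to entangle neighboring electron spins and to move spin states from dot to dot [1]. The elementary operation is the swap, produced by an exchange pulse $J(t)$ whose area $\Theta=\int J\,dt$ is an odd multiple of $\pi$. Two slow noise sources limit its accuracy. Stray and nuclear fields give the two spins different Zeeman energies, and charge noise changes the strength of the exchange. The second effect is set by the area: in a uniform field, a relative change $\xi$ of $J$ produces the error $\sin^2(\xi\Theta/2)$. A pulse meant to remove the first effect should therefore use as little area as possible.

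The first effect was computed by Hu, de Sousa and Das Sarma [2], and their formula is the closing result of the review by Das Sarma, Fabian, Hu and Žutić [3]. With constant exchange, the smallest swap error is $x^2/(1+x^2)$. A *known* gradient can be removed exactly by a sequence of square pulses [4].

For an unknown gradient, the closest earlier work is that of Wang *et al.* [5]. Their SUPCODE pulses are nonnegative and bounded, and cancel the gradient through third order in the evolution operator. They also showed that no single bounded pulse cancels all orders. Longer sequences treat gradient and charge noise together at first order [6]. Higher orders can be reached by ensemble control [7], by concatenation [8], or by the plane-curve method [9], but these methods give no bound on the area that is independent of the order. Nonnegative pulses with high-order filter functions have been found numerically, with areas that grow with the order [10].

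In this paper we show that the area need not grow, and we find the optimal error for every area, up to constant factors in the exponent. Several of our tools are classical. The equation of motion is the Zakharov–Shabat system [11], and our building block is a deformation of the $2\pi$ soliton pulse of McCall and Hahn [12]. Rourke and Morris used the Bäcklund–Darboux transformation to design NMR pulses [13], and we take the use of time-symmetric sequences from Ref. [5]. The lower bound uses Prüfer angles and a positive-multiplier device in the spirit of Poincaré and Pólya. To our knowledge, the iterated soliton construction and the matching lower bound are new.

In Section II we state the results and collect the properties of the transfer matrix. In Section III we construct the pulses. In Section IV we prove that they are optimal.

## II. Swap Error and Exchange Area

With $\hbar=1$ and spin-1/2 operators, the Hamiltonian is

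$$H=J(t)\left({\bf S}_1\cdot{\bf S}_2-\tfrac14\right)+b_1S_{1z}+b_2S_{2z}.$$

The gradient $\delta=b_1-b_2$ is static, and we know only that $|\delta|\le\Delta$. A *pulse* is a measurable function $0\le J(t)\le J_0$ that vanishes outside a bounded interval. We write $x=\Delta/J_0$ and $L=\ln(1/x)$.

As in Refs. [2,3], the swap error is the probability $|\langle\uparrow\downarrow|U|\uparrow\downarrow\rangle|^2$ that the first spin fails to acquire the state of the second. Let $E(\Theta,x)$ be the infimum, over pulses of any duration and of area at most $\Theta$, of the largest error on $|\delta|\le\Delta$. A pulse has *order* $n$ if its error is $O(\delta^{2n})$.

**Theorem 1.** *Let $k\ge0$ be an integer and $(2k+1)\pi\le\Theta<(2k+3)\pi$. There are constants $c,C>0$, depending only on $\Theta$, such that for all sufficiently small $x$*

$$\exp(-CL^{k+1})\le E(\Theta,x)\le\exp(-cL^{k+1}).$$

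*Moreover $E(\pi,x)\ge(x/120)^2$ for $x\le1$.*

The $x^2$ law of Refs. [2,3] is thus optimal among all pulse shapes of area $\pi$, and each further $2\pi$ raises the power of the logarithm by one.

**Theorem 2.** *No pulse of area below $3\pi$ has order 2. For each $k\ge1$ there are pulses of area $(2k+1)\pi$ of every order $n$. For large $n$, the least duration $T$ satisfies $c_kn^{1/k}\le\ln(J_0T)\le Ckn^{1/k}$, where $c_k>0$ and $C$ is absolute.*

**Theorem 3.** *For each $k\ge1$ and sufficiently small $x$, there is a pulse of area $(4k+1)\pi$ such that, for $|\delta|\le\Delta$,*

$$\big\|U-{\rm SWAP}\;e^{-iT(b_1+b_2)(S_{1z}+S_{2z})/2}\big\|\le\exp(-c_kL^{k+1}).$$

*With the same area, this norm can be made $O(\delta^n)$ for any $n$.*

The factor multiplying SWAP is the uniform Larmor precession, which commutes with the exchange.

### Transfer matrix

Put $q=J/2$, and call $\int q\,dt$ the *mass* of a pulse. Let $c_1,c_2$ be the amplitudes of $|\uparrow\downarrow\rangle$ and $|\downarrow\uparrow\rangle$, with the common phase $e^{i\int q}$ removed. For $\kappa=-i\delta$, the vector $y=(c_1,ic_2)$ obeys

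$$y'=\mathcal G_q\,y,\qquad \mathcal G_q=\begin{pmatrix}\kappa/2&-q\\ q&-\kappa/2\end{pmatrix}.$$

We allow complex $\kappa$. Conjugating $\mathcal G_q$ by a quarter turn reverses the sign of $\kappa$, so the transfer matrix across an interval $I$ has the form

$$M=\begin{pmatrix}A(\kappa)&-B(-\kappa)\\ B(\kappa)&A(-\kappa)\end{pmatrix},\qquad A(\kappa)A(-\kappa)+B(\kappa)B(-\kappa)=1. \tag{1}$$

The functions $A,B$ are entire and real on the real axis, with $A(0)=\cos\int q$ and $B(0)=\sin\int q$. Also $\|M\|\le e^{|{\rm Re}\,\kappa||I|/2}$. Reversing the pulse in time leaves $A$ unchanged and replaces $B(\kappa)$ by $B(-\kappa)$.

The function $f=e^{-\kappa|I|/2}A$ is unchanged by adding idle time. It satisfies $|f|\le1$ for ${\rm Re}\,\kappa\ge0$, and the swap error is $|f(-i\delta)|^2$. As a function of the final time, the *ratio* $r=B/A$ obeys

$$r'=q(1+r^2)-\kappa r,\qquad f=\exp\Big(-\int qr\,dt\Big), \tag{2}$$

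with $r=0$ initially.

Now cut a pulse into an early piece, a window $W$ and a late piece. Multiplying the three matrices gives $f=f_-f_+e^{-\kappa|W|/2}G$, where

$$G=A(\kappa)-B(-\kappa)\,r_--B(\kappa)\,r_+-A(-\kappa)\,r_-r_+ . \tag{3}$$

Here $A,B$ belong to the window, $f_-,r_-$ to the early piece, and $f_+,r_+$ to the time-reversed late piece.

The sign of the exchange has the following consequence. Iterate $r(t)=\int^tq(s)[1+r(s)^2]e^{-\kappa(t-s)}ds$, starting from $r=0$. For a piece of mass $\mu<\pi/2$, this expresses $r$ as the Laplace transform of a positive measure on $[0,\infty)$ of total weight $\tan\mu$. Hence:

* For $\kappa_0>0$, the Taylor coefficients of $r$ in $\kappa_0-\kappa$ are nonnegative.
* For ${\rm Re}\,\kappa\ge0$, we have $|r|\le\tan\mu$ and $|f|\ge e^{-\mu\tan\mu}$.
* For ${\rm Re}\,\kappa\ge-z$, we have $|r(\kappa)|\le r(-z)$, as long as the solution of (2) at $-z$ stays finite.

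### Pulses of area $\pi$

We can now prove the last claim of Theorem 1. Cut a pulse of area at most $\pi$ into two pieces of mass at most $\pi/4$. On the imaginary axis, unitarity gives $|f_\pm|^{-2}=1+|r_\pm|^2\le2$, so $|f|\ge|1-r_-r_+|/2$.

Write $r_-r_+=\int e^{-\kappa s}d\mu(s)$, where $\mu$ is positive with total weight $1-\nu\le1$. Let $S$ be the maximum of $|1-r_-r_+|$ on $|\delta|\le\Delta$. Average the real part over $0\le\delta\le\Delta$, and evaluate the imaginary part at $\delta=\Delta$. The inequality $\sin u+10(1-u^{-1}\sin u)\ge\frac12\min(u,1)$ then gives

$$\nu+\int\min(\Delta s,1)\,d\mu\le22S.$$

At $\kappa=2J_0$, Eq. (2) keeps $r_\pm\le1/2$. Therefore $3/4\le\nu+\int\min(2J_0s,1)\,d\mu\le44S/x$, and $\max|f|\ge x/120$.

A pulse of order at least 1 has area equal to an odd multiple of $\pi$, so the first claim of Theorem 2 also follows.

## III. Soliton-Based Pulses

A $2\pi$ soliton has $r=0$. We first show that a positive deformation of it can imitate any sufficiently small function to high order.

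**Lemma 1.** *There is an absolute constant $C_0$ with the following property. Let $n\ge1$, and let $g$ be analytic on $|\kappa|\le\rho$, real for real $\kappa$, with $|g|\le e^{-C_0n}$. Then there is a function $0\le q\le2C_0\rho$, of duration $2n/\rho$ and mass within 1 of $\pi$, whose ratio is $r=g+O(\kappa^n)$.*

*Proof.* Rescale time so that $\rho=n$ and the interval is $[-1,1]$. Put $\eta=C_0n$, with $C_0$ large. Let $p$ be a real polynomial of degree below $n$ on $[-\frac12,\frac12]$, extended by zero, with $\|p\|_\infty\le e^{-3\eta/4}$. Define

$$\varphi'=2p+\eta\sin\varphi,\qquad\varphi(0)=\pi/2,\qquad q=p+\eta\sin\varphi .$$

The variable $u=\ln\tan(\varphi/2)$ obeys $u'=\eta+2p\cosh u$. As long as $|u-\eta t|\le1$, the last term has modulus at most $2e^{1-\eta/4}\le1$. It acts only for $|t|\le\frac12$, so $|u-\eta t|\le\frac12$ throughout.

On the support of $p$ we thus have $\eta\sin\varphi\ge\eta e^{-1-\eta/2}>|p|$, and so $0<q\le2\eta$ on $[-1,1]$. Also $\varphi(-1)$ and $\pi-\varphi(1)$ are $O(e^{-\eta})$. Since $q=\varphi'-p$, the mass is $\pi+O(e^{-3\eta/4})$.

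Direct differentiation shows that the Darboux matrix

$$D(t)=\kappa\,\mathbb 1+\eta\begin{pmatrix}\cos\varphi&\sin\varphi\\ \sin\varphi&-\cos\varphi\end{pmatrix}$$

satisfies $D'=\mathcal G_qD-D\mathcal G_p$. Hence $M_q=D(1)M_pD(-1)^{-1}$. For $|\kappa|\le n$, up to relative errors $O(e^{-\eta})$, we have $D(-1)={\rm diag}(\kappa+\eta,\kappa-\eta)$ and $D(1)={\rm diag}(\kappa-\eta,\kappa+\eta)$. The Dyson series for $M_p$ then gives

$$B_q=\hat p+O(e^{n-\eta}),\qquad\hat p(\kappa)=\int p(t)e^{\kappa t}dt.$$

Consequently $F_p=\hat p-B_q+gA_q$ is $O(e^{n-\eta})$ on $|\kappa|\le n$. By Cauchy's estimate, so is each derivative $F_p^{(j)}(0)$ with $j<n$.

Let $\tilde p$ be the polynomial of degree below $n$ on $[-\frac12,\frac12]$ with moments $\int\tilde p\,t^jdt=F_p^{(j)}(0)$ for $j<n$. Expand it in the Legendre polynomials $P_j(2t)$, whose coefficients have absolute sum at most $6^j$. This gives $\|\tilde p\|_\infty\le Cn^26^ne^{n-\eta}\le e^{-3\eta/4}$ when $C_0$ is large.

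The map $p\mapsto\tilde p$ is continuous and sends a finite-dimensional closed ball into itself. By Brouwer's theorem it has a fixed point. There $B_q-gA_q=O(\kappa^n)$, and $A_q(0)\ne0$. ∎

### Raising the order

Suppose a pulse of duration $T$ has order $n$, and put $R=n/T$. Since $|A|\le e^{n/2}$ on $|\kappa|=R$, the Schwarz lemma gives

$$|A(\kappa)|\le(\sqrt e\,|\kappa|/R)^n,\qquad|\kappa|\le R. \tag{4}$$

Choose $\Lambda\ge4C_0$ and set $\lambda=e^{-\Lambda}$. On $|\kappa|\le\lambda R$, Eq. (1) gives $|1/B(-\kappa)|\le\frac43e^{n/2}$. Therefore $g=A(\kappa)/B(-\kappa)$ satisfies $|g|\le\lambda^{n/2}$ there.

Apply Lemma 1 with $\rho=\lambda R$ and with order

$$n'=\lfloor n\Lambda/2C_0\rfloor\ge n\Lambda/4C_0 ,$$

and place the resulting soliton before the pulse. By Eq. (3) with $r_+=0$, the combined pulse has order $n'$. Its mass has increased by $\pi$ to within 1. The cosine of the mass still vanishes, so the increase is exactly $\pi$, and the area has grown by $2\pi$.

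After adding idle time, the duration is $3n'/(\lambda R)$, so the new value of $R$ is $\lambda R/3$. The added exchange is at most $4C_0\lambda R$, which is below $J_0$ whenever $R\le J_0/\pi$.

Start from the square $\pi$ pulse, which has $n=1$ and $R=J_0/\pi$. After $k$ steps the area is $(2k+1)\pi$, and

$$(\Lambda/4C_0)^k\le n_k\le\Lambda^k,\qquad R_k=(\lambda/3)^kJ_0/\pi,\qquad T_k=n_k/R_k .$$

For Theorem 1, take $\Lambda=L/(k+1)$. Then $\Delta/R_k=\pi3^k\lambda$. For small $x$, Eq. (4) bounds the error by $\lambda^{n_k}$, so

$$E\big((2k+1)\pi,x\big)\le\exp\Big[-(4C_0)^{-k}\Big(\frac L{k+1}\Big)^{k+1}\Big].$$

These pulses are short on the dephasing scale, since $T_k\Delta\to0$ as $x\to0$.

For Theorem 2, take $\Lambda=4C_0n^{1/k}$. Then $n_k\ge n$ and $\ln(J_0T_k)\le Ckn^{1/k}$. In particular, $k=\lceil\ln n\rceil$ gives order $n$ with area $O(\ln n)$ and duration polynomial in $n$.

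### The complete gate

For a time-symmetric pulse, $B$ is even. Let $\sigma=B(0)=\pm1$. At each step, place a soliton before the pulse and its time reverse after it. Equation (3) becomes

$$G=A(\kappa)-2Br-A(-\kappa)r^2 ,$$

which vanishes at $r=g:=A/(\sigma+B)$, by Eq. (1). On $|\kappa|\le\lambda R$ we have ${\rm Re}(\sigma B)>0$, so $|g|\le|A|$. The recursion therefore goes through, with $\lambda/5$ in place of $\lambda/3$ and with area $4\pi$ per step.

For real $\delta$, $B$ is now real, and $B=\sigma\sqrt{1-|A|^2}$ on the band. Since $e^{i\Theta/2}=i\sigma$, the $S_z=0$ block of $U$ is

$$\begin{pmatrix}i\sigma A&\sigma B\\ \sigma B&i\sigma\bar A\end{pmatrix}.$$

This is within $\sqrt2|A|$ of the swap in operator norm. The two polarized states undergo only the uniform precession. This proves Theorem 3.

## IV. Limits of Positive Exchange

We now reverse the construction. From any accurate pulse we extract a portion that has about $2\pi$ less area and whose error exponent is smaller by a factor of at most $CL$.

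Let $\zeta=(\kappa-\rho)/(\kappa+\rho)$, which maps the right half-plane onto the unit disc. Call a pulse $(N,\rho)$-*good* if $|f|\le e^{-N}$ for $|\zeta|\le1/e$.

**Lemma 2.**

(a) *If $|f(i\delta)|\le e^{-N}$ for $|\delta|\le\rho$, the pulse is $(N/5,\rho)$-good.*

(b) *An $(N,\rho)$-good pulse has $|f|\le\max(|\zeta|,1/e)^N$ for ${\rm Re}\,\kappa\ge0$.*

(c) *If a pulse is $(N,\rho)$-good and $\rho(t-s)\ge N\ge6$, then its restriction to $(-\infty,t]$ or to $[s,\infty)$ is $(N/60,\rho)$-good.*

*Proof.* The band maps onto half of the unit circle, and the Poisson kernel at radius $1/e$ exceeds $0.46$. This gives (a). Part (b) is the three-circle theorem.

For (c), let $f_1,f_2$ belong to the two restrictions, and $f_0$ to the restriction to $[s,t]$. Multiply the transfer matrix of each of the three pieces by $e^{-\kappa|I|/2}$, so that each is a contraction for ${\rm Re}\,\kappa\ge0$. The middle one has determinant $e^{-\kappa(t-s)}$. Multiplicativity of $2\times2$ determinants gives

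$$ff_0-f_1f_2=e^{-\kappa(t-s)}uv,$$

where $u,v$ are off-diagonal entries of the outer matrices.

For $|\zeta|\le1/e$ we have ${\rm Re}\,\kappa\ge0.46\rho$, and hence $|f_1f_2|\le e^{-N/3}$. One factor is then at most $e^{-N/6}$ on half of the circle $|\zeta|=1/e$. Poisson's inequality bounds it by $e^{-N/30}$ for $|\zeta|\le e^{-2}$, and the three-circle theorem completes the proof. ∎

The main step shows that weak positive tails cannot help, however long they are.

**Lemma 3.** *There are absolute constants $\beta,K,C_1$ with the following property. Suppose an $(N,\rho)$-good pulse has mass at most $\beta$ on each side of $[-\ell,\ell]$. If*

$$\Gamma\ge\rho,\qquad\Gamma\ell\ge1,\qquad N\ge C_1\Gamma\ell\ln(2\Gamma/\rho),$$

*then its restriction to $[-K\ell,K\ell]$ has $|f(i\delta)|\le e^{-\Gamma\ell}$ for $|\delta|\le\Gamma$.*

*Proof.* We choose constants in the following order: $a$ small, $Y_0$ large, $K\ge Y_0$ large, $\beta\le0.005$ small, and $C_1$ large. Put $h=K\ell$ and use Eq. (3) with $W=[-h,h]$. Consider the property

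$${\cal P}(\gamma):\qquad|A|\le e^{-\gamma h/2}\ \text{ and }\ |B|\le e^{a\gamma h}\quad\text{for }|\kappa|\le\gamma .$$

We prove ${\cal P}(\gamma_0)$ for $\gamma_0=Y_0/h\le\Gamma$. We then prove that ${\cal P}(\gamma)$ implies ${\cal P}(1.01\gamma)$ for $\gamma_0\le\gamma\le\Gamma$. It follows that ${\cal P}$ holds at some $\gamma\ge\Gamma$, which gives the lemma.

*Step 1: the Taylor coefficients of $G$ are small.* For $\gamma_0\le\gamma\le\Gamma$, set

$$Y=\gamma h,\qquad m=\lceil1000Y\rceil,\qquad\kappa_0=\min(\gamma,\rho)/200,\qquad w=\kappa_0-\kappa .$$

For a power series $F=\sum F_jw^j$, define the submultiplicative seminorm $\|F\|_R=\sum_{j\le m}|F_j|R^j$.

On $|w|\le\kappa_0/2$ we have $|\zeta|^2\le1-\kappa_0/\rho$ and $|f_-f_+|\ge1/2$. Lemma 2(b) gives $|G|\le2e^{Y-N\kappa_0/2\rho}$ there. By Cauchy's estimate,

$$\|G\|_{2\gamma}\le4(4\gamma/\kappa_0)^me^{Y-N\kappa_0/2\rho}\le e^{-8Y}. \tag{5}$$

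For $\gamma\le\rho$, the last inequality requires $N\ge C\rho h$. For $\gamma>\rho$, it requires $N\ge C\gamma h\ln(2\gamma/\rho)$. The hypothesis supplies both.

*Step 2: the starting radius.* Let $\alpha$ be the mass of $[-\ell,\ell]$. Compare with the system in which $q$ is deleted outside this interval and $\kappa$ is set to zero inside it. For $|\kappa|\le\gamma_0$, Duhamel's formula gives

$$|A-e^{\kappa(h-\ell)}\cos\alpha|\le\omega,\qquad|B-\sin\alpha|\le\omega,\qquad\omega=(2\beta+Y_0/K)e^{Y_0}.$$

Equations (3) and (5) at $\kappa=\kappa_0$ give $|\cos\alpha|\le e^{-8Y_0}+3\omega$. Hence $|A|\le e^{-7Y_0}+4\omega e^{Y_0}$ and $|B|\le1+\omega$. This proves ${\cal P}(\gamma_0)$ for $K$ large and $\beta$ small.

*Step 3: $B$ has no zeros on a larger disc.* Assume ${\cal P}(\gamma)$, and recall that $|A|,|B|\le e^{h|\kappa|}$. The three-circle theorem with radii $\gamma$, $1.05\gamma$ and $e\gamma$ gives

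$$|A|\le e^{-Y/3}\qquad\text{for }|\kappa|\le1.05\gamma. \tag{6}$$

By Eq. (1), $B$ has no zeros on this disc. Write $\sigma B=e^\Phi$, where $\sigma={\rm sgn}\,B(0)$, $\Phi$ is real on the real axis, and $|\Phi(0)|\le1$.

Carathéodory's inequality states that the coefficients of $\Phi$ about $\kappa=0$ obey $|\Phi_j|\le2R^{-j}[\max_{|\kappa|=R}{\rm Re}\,\Phi-\Phi(0)]$ for $j\ge1$. The radii $\gamma$ and $1.05\gamma$ give the two bounds $4aY\gamma^{-j}$ and $5Y(1.05\gamma)^{-j}$. Their geometric mean with weights $\frac1{10}$ and $\frac9{10}$ gives $|\Phi_j|\le5a^{1/10}Y(1.044\gamma)^{-j}$. For $a$ small and $Y_0$ large, therefore,

$$|\Phi|\le Y/3000\qquad\text{for }|\kappa|\le1.04\gamma. \tag{7}$$

*Step 4: positivity bounds the tails.* Let

$$P(w)=\exp\frac{Y/3000}{1-w/(1.035\gamma)} .$$

By (7) and Cauchy's estimate, $\Phi(\pm\kappa)+\ln P$ has nonnegative coefficients in $w$. So $\sigma B(\pm\kappa)P$ has nonnegative coefficients and constant term at least 1. The coefficients of $r_\pm$ are also nonnegative. Equation (3) therefore gives, coefficient by coefficient,

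$$0\le r_-+r_+\le\sigma P\,[A(\kappa)-G-A(-\kappa)r_-r_+].$$

For $R\le1.03\gamma$ we have $\|P\|_R\le e^{Y/12}$, and (6) gives $\|A(\pm\kappa)\|_R\le207e^{-Y/3}$. Thus $X(R)=\|r_-+r_+\|_R$ satisfies

$$X\le208\,e^{-Y/4}(1+X^2).$$

This excludes $X=1$. Since $X$ is continuous and $X(0)\le2\tan\beta<1$, we obtain $X(1.03\gamma)<1$.

Let $\tilde r_\pm$ be the Taylor polynomials of $r_\pm$ of degree $m$, and let $\tilde G$ be Eq. (3) formed with them. Then $|\tilde G|\le4e^{1.04Y}$ for $|w|\le1.03\gamma$, and $\tilde G$ agrees with $G$ through degree $m$. Put $z=1.01\gamma$. The disc $|\kappa|\le z$ lies inside $|w|\le1.02\gamma$, so (5) and Cauchy's estimate give

$$|\tilde G|\le e^{-8Y}+412\,e^{1.04Y}(1.02/1.03)^m\le e^{-7Y}\qquad\text{for }|\kappa|\le z. \tag{8}$$

*Step 5: the tails decay at rate $z$.* At $\kappa=-z$, write a real solution as $y=|y|(\cos\frac\psi2,\sin\frac\psi2)$. The angle obeys

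$$\psi'=2q+z\sin\psi .$$

Let $\psi$ start at $t=-h$ from $2\arctan\tilde r_-(-z)\in[0,\pi/2)$. Let a second solution $\chi$ start from $\pi$. Then $\psi<\chi$ at all times.

The final direction of $\chi$ is $(-B(z),A(z))$. By (6) and (7), $|\chi(h)-2\pi j|\le0.01$ for some integer $j$. Backward in time, the term $z\sin\chi$ drives $\chi$ toward $2\pi j$, and the term $2q$ contributes at most $2\beta$ on $[\ell,h]$. Hence $|\chi(\ell)-2\pi j|\le0.02$.

The solution corresponding to $\psi$ starts from $(1,\tilde r_-)$. It satisfies $(1,-\tilde r_+)\,y(h)=\tilde G(-z)$ and $|y(h)|\ge e^{-zh}$. With $\psi_+=2\arctan\tilde r_+(-z)\in[0,\pi/2)$, Eq. (8) gives

$$\Big|\cos\frac{\psi(h)+\psi_+}2\Big|\le e^{-5Y}. \tag{9}$$

Put $h_0=6\ell+10/z$. We claim that $\psi<\pi/2$ on $[-h,-h_0]$.

Suppose not. Then $\psi\ge\pi/2$ from time $-h_0$ onward, while $\pi\le\chi\le\pi+2\beta$ until time $-\ell$. The difference $d=\chi-\psi$ obeys

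$$d'=2z\cos\frac{\chi+\psi}2\,\sin\frac d2 .$$

So $d'\le-0.4zd$ on $[-h_0,-\ell]$, and $d'\le zd$ on $[-\ell,\ell]$. It follows that $d(\ell)\le\pi e^{-4}<0.06$.

Therefore $v=\psi-(2j-1)\pi$ has $v(\ell)\ge3$. Since $v'\ge-zv$ while $v\ge0$, and since $\psi<\chi$,

$$3e^{-1.01Y}\le v(h)+\psi_+\le3\pi/2+0.01 .$$

But (9) requires this quantity to lie within $\pi e^{-5Y}$ of a multiple of $2\pi$. This contradiction proves the claim.

On $[-h,-h_0]$, the function $\tan(\psi/2)$ solves Eq. (2) at $\kappa=-z$, stays below 1, and grows at least at rate $z$. Hence $\tilde r_-(-z)\le e^{-z(h-h_0)}$. The solution of (2) that starts from zero at time $-h$ is smaller, so it too stays below 1. Time reversal gives the same statements for $\tilde r_+$ and for the reversed piece $[h_0,h]$.

*Step 6: closing the induction.* Let $|\kappa|\le z$. By positivity, $|\tilde r_\pm(\kappa)|\le e^{-z(h-h_0)}$.

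The piece $[-h,-h_0]$ has $|r|\le1$, and so $|f|\le e^\beta$ by (2). The first column of its transfer matrix thus has norm at most $2|e^{\kappa(h-h_0)/2}|$. The second row of the matrix of $[h_0,h]$ consists of the entries of the first column of the reversed piece at $-\kappa$. Its norm is therefore at most $2|e^{-\kappa(h-h_0)/2}|$.

The exponentials cancel in the product, and the middle matrix has norm at most $e^{zh_0}$. This gives $|B|\le4e^{zh_0}$. Solving the definition of $\tilde G$ for $A(\kappa)$, and using (6) and (8), gives

$$|A|\le e^{-7Y}+8e^{-z(h-2h_0)}+e^{-2z(h-h_0)} .$$

Since $zh_0=6zh/K+10$, these bounds imply ${\cal P}(z)$ for $Y_0$ and $K$ large. ∎

### Removing one turn

**Lemma 4.** *For each $\Theta$ there are $c,C>0$ with the following property. Let $x\le1/2$ and $CL\le N\le1/x$. Suppose a pulse of area at most $\Theta$ has $|f(i\delta)|\le e^{-N}$ for $|\delta|\le\Delta$. Then its restriction to some interval has mass smaller by at least $\beta$, and has $|f(i\delta)|\le e^{-cN/L}$ for $|\delta|\le\Delta$.*

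*Proof.* Since $f(0)$ is small, the mass exceeds $3/2$. Choose the time origin and $\ell$ so that the mass on each side of $[-\ell,\ell]$ is exactly $\beta$. The amplitude bound $q\le J_0/2$ gives $\ell\ge1/J_0$. By Lemma 2(a), the pulse is $(N/5,\Delta)$-good. Set $N_1=N/(15C_1L)$.

If $\Delta\ell\ge N_1$, keep the pulse and put $\rho=\Delta$. Otherwise apply Lemma 3 with $\Gamma=N_1/\ell$, which is allowed because $\ln(2\Gamma/\Delta)\le\ln(2N_1/x)\le3L$. Then apply Lemma 2(a) and put $\rho=\Gamma$.

In both cases we have an $(N_1/5,\rho)$-good restriction with $\rho\ge\Delta$ and $\rho\ell\ge N_1$. Split it at $\pm\ell$ by Lemma 2(c). The result is $(N_1/300,\rho)$-good and omits one of the original tails, so it has lost mass at least $\beta$.

It remains to return to the imaginary axis. Given an $(N',\rho)$-good pulse, let $\ell'$ be the half-length of an interval with mass $\beta$ on each side, or zero if the total mass is at most $2\beta$. If $\rho\ell'>N'/C_1$, split again at the ends of this interval. This costs a constant factor in $N'$ and removes mass $\beta$, so it happens at most $\Theta/\beta$ times.

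When $\rho\ell'\le N'/C_1$, enlarge $\ell'$ to $N'/(C_1\rho)$ and apply Lemma 3 with $\Gamma=\rho$. The resulting restriction has $|f(i\delta)|\le e^{-N'/C_1}$ for $|\delta|\le\rho$, where $N'\ge cN/L$. ∎

To finish the proof of Theorem 1, suppose a pulse of area at most $\Theta<(2k+3)\pi$ has $|f|\le e^{-N}$ on the band, with $N=C_2L^{k+1}$. For small $x$ we have $N\le1/x$. If $C_2$ is large enough, Lemma 4 can be applied $k+1$ times, and all the resulting exponents remain large.

We obtain $k+2$ pulses whose masses decrease by at least $\beta$ at each step. Since $f(0)$ is the cosine of the mass, each mass lies within $\beta/3$ of a positive odd multiple of $\pi/2$. These multiples are distinct. The original area is therefore at least $(2k+3)\pi-4e^{-N}$, which exceeds $\Theta$ for small $x$. This contradiction gives $E(\Theta,x)\ge\exp(-2C_2L^{k+1})$.

To finish the proof of Theorem 2, take a pulse of order $n\ge2$, area $(2k+1)\pi$ and duration $T$. Choose $x=\min\{x_k,(J_0T)^{-2}\}$, where $x_k$ is small enough for Theorem 1 to apply. Equation (4) bounds the error on the band by $x^n=e^{-nL}$. Theorem 1 gives $n\le CL^k$, and hence $\ln(J_0T)\ge c_kn^{1/k}$ for large $n$.

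### Consequences and scope

Replacing $J$ by $(1+\xi)J$ changes the error amplitude by at most $|\xi|\Theta/2$. With both noise sources present, the $3\pi$ pulses of Section III therefore have swap error at most

$$\big(3\pi|\xi|/2+e^{-cL^2}\big)^2 .$$

The gradient contribution falls faster than every power of $x$, while the charge-noise amplitude is only three times that of the square pulse.

These results are asymptotic and assume a static longitudinal gradient. We have not optimized the constants, and we make no claim about performance at a particular experimental value of $x$. For the swap error of Refs. [2,3], the power of $L$ is determined at every area. For the complete gate at area $(4k+1)\pi$, Theorems 1 and 3 place it between $k+1$ and $2k+1$. Whether area $3\pi$ already suffices for the complete gate to every order remains open.

## References

1. D. Loss and D. P. DiVincenzo, Phys. Rev. A **57**, 120 (1998).
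2. X. Hu, R. de Sousa, and S. Das Sarma, Phys. Rev. Lett. **86**, 918 (2001); cond-mat/0004459.
3. S. Das Sarma, J. Fabian, X. Hu, and I. Žutić, *Spin Electronics and Spin Computation*, cond-mat/0105247.
4. X. Hu and S. Das Sarma, Phys. Rev. A **68**, 052310 (2003); cond-mat/0301612.
5. X. Wang, L. S. Bishop, J. P. Kestner, E. Barnes, K. Sun, and S. Das Sarma, Nat. Commun. **3**, 997 (2012); arXiv:1202.5032.
6. J. P. Kestner, X. Wang, L. S. Bishop, E. Barnes, and S. Das Sarma, Phys. Rev. Lett. **110**, 140502 (2013); arXiv:1301.0826.
7. J.-S. Li and N. Khaneja, Phys. Rev. A **73**, 030302(R) (2006).
8. K. Khodjasteh, D. A. Lidar, and L. Viola, Phys. Rev. Lett. **104**, 090501 (2010).
9. J. Zeng, X.-H. Deng, A. Russo, and E. Barnes, New J. Phys. **20**, 033011 (2018); arXiv:1703.00816.
10. B. Li, F. A. Calderon-Vargas, J. Zeng, and E. Barnes, arXiv:2103.08506.
11. V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972).
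12. S. L. McCall and E. L. Hahn, Phys. Rev. **183**, 457 (1969).
13. D. E. Rourke and P. G. Morris, Phys. Rev. A **46**, 3631 (1992).
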